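\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VOm}{V(\Omega|\R^d)}

\begin{document}

\title[The nonlocal Szeg\H{o}--Weinberger inequality]{The sharp nonlocal
Szeg\H{o}--Weinberger inequality in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the first nontrivial eigenvalue of the fractional Laplace operator
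with the nonlocal Neumann condition on a bounded open set with that on a ball
of equal volume. In all sufficiently large dimensions, and for every order
$s\in(0,1)$, the quotient is less than $2$. The constant $2$ is optimal, even
among ellipsoids. In every dimension the quotient is less than $10$. We also
show that convexity does not restore the classical inequality of Szeg\H{o} and
Weinberger: for every order, a flat ellipsoid has a larger eigenvalue than the
ball once the dimension is large.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

Let $\Omega\subset\R^d$ be a nonempty bounded open set and $0<s<1$. This
article concerns the eigenvalue problem
\begin{align}\label{eq:N}\tag{$N$}
(-\Delta)^s u=\mu u\ \text{ in }\Omega,\qquad
\cN u=0\ \text{ in }\R^d\setminus\overline\Omega,
\end{align}
where
\begin{align*}
(-\Delta)^su(x)&=\mathrm{p.v.}\int_{\R^d}\big(u(x)-u(y)\big)\nu(x-y)\d y,\\
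\cN u(y)&=\int_\Omega\big(u(y)-u(x)\big)\nu(x-y)\d x.
\end{align*}
The kernel is normalized so that $(-\Delta)^s$ has the symbol $|\xi|^{2s}$:
\begin{align*}
\nu(h)=C_{d,s}|h|^{-d-2s},\qquad
C_{d,s}=\frac{s\,4^s\,\Gamma(\frac d2+s)}{\pi^{d/2}\,\Gamma(1-s)}.
\end{align*}
The energy associated with \eqref{eq:N} counts all pairs of points of which at
least one lies in $\Omega$:
\begin{align*}
\cE_\Omega(u)=\frac12\iint_{(\Omega^c\times\Omega^c)^c}
|u(x)-u(y)|^2\nu(x-y)\d x\d y.
\end{align*}
As in \cite{FK24}, we let $\VOm$ be the space of measurable
$u:\R^d\to\R$ with $u|_\Omega\in L^2(\Omega)$ and $\cE_\Omega(u)<\infty$. We set
\begin{align}\label{eq:mu}
\mu_s(\Omega)=\inf\Big\{\cE_\Omega(u):\ u\in\VOm,\ \int_\Omega u=0,\
\int_\Omega u^2=1\Big\}.
\end{align}
For Lipschitz sets this is the first nontrivial eigenvalue of \eqref{eq:N},
see \cite{DROV17,FK24}. We use only \eqref{eq:mu} and assume no regularity of
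$\Omega$.

For comparison, let $\lambda(\Omega)\ge0$ be the infimum of
$\int_\Omega|\nabla u|^2$ over $u\in H^1(\Omega)$ under the same two
constraints, and let $\Omega^*$ be a ball with $|\Omega^*|=|\Omega|$. The
theorem of Szeg\H{o} \cite{Sze54} and Weinberger \cite{Wei56} states that
$\lambda(\Omega)\le\lambda(\Omega^*)$. Bobkov and Parini \cite{BP26b} recently
proved that this is false for $\mu_s$, by adding a small ball to a given set.
Two questions arise. By how much can $\mu_s(\Omega)$ exceed $\mu_s(\Omega^*)$?
Is the ball at least optimal among convex sets?

With $B$ the unit ball of $\R^d$ and
\begin{align*}
\gamma_s=2^s\,\Gamma(1+s),
\end{align*}
our answers are the following.

\begin{enumerate}[(i)]
\item There is an absolute constant $d_0$ such that
\begin{align}\label{eq:SW}\tag{$SW$}
\mu_s(\Omega)<2\,\mu_s(\Omega^*)
\end{align}
for all $d\ge d_0$, all $s\in(0,1)$ and all bounded open $\Omega\subset\R^d$,
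see Theorem~\ref{thm:SW}.
\item The factor $2$ cannot be replaced by a smaller constant independent of
$d$ and $s$, even if $\Omega$ is required to be an ellipsoid, see
Theorem~\ref{thm:convex}.
\item In every dimension $d\ge1$, inequality \eqref{eq:SW} holds with $2$
replaced by $10$. It also holds with a factor that depends only on $s$ and
tends to $2$ as $s\to1$, see Theorem~\ref{thm:SW}.
\item For every $s\in(0,1)$ and all $d\ge d(s)$, the ball does not maximize
$\mu_s$ among convex sets of given volume, see Theorem~\ref{thm:convex}.
\item For fixed $s$ and $d\to\infty$ we have
\begin{align*}
\sup_{|\Omega|=|B|}\mu_s(\Omega)
=\gamma_s\,d^s\Big(1+O\Big(\frac{\log d}{d}\Big)\Big).
\end{align*}
Flat ellipsoids realize these asymptotics. The ball misses them by a relative
amount of order at least $d^{s-1}$, see Theorem~\ref{thm:convex}.
\end{enumerate}

We do not compute $d_0$. Whether \eqref{eq:SW} holds for $d<d_0$, and whether
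the ball is optimal among convex sets in low dimensions, is not decided here.

The factor $2$ has a simple origin. Seen from a point $x\in\Omega$, a jump to
$y$ has weight $1$ in $\cE_\Omega$ if $y\notin\Omega$, and weight $\frac12$ if
$y\in\Omega$. For $s$ close to $1$ the relevant jumps are short, and most of
them stay inside a ball. In a very thin set most of them leave. When the
dimension is large, a set can be made very thin in one direction, at fixed
volume, with almost no change in the other directions.

\subsection{Related literature}

The condition $\cN u=0$ is due to Dipierro, Ros-Oton and Valdinoci
\cite{DROV17}. We use the variational setting of Foghem and Kassmann
\cite{FK24}, in which the values of $u$ on $\Omega^c$ are free and need not be
square integrable. Our test functions make use of this freedom.

The work closest to ours is \cite{BP26b}. It shows that the supremum of
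$\mu_s$ over bounded Lipschitz open sets of fixed measure is not attained. The
proof rests on a first-order expansion of the eigenvalue of
$\Omega\cup B_\rho(z)$. Eigenfunctions in the ball and spectral stability as
$s\to1$ are studied in \cite{BP26a}. We use no result from these two papers.

Several of our tools have a history. Proposition~\ref{prop:weinberger} uses the
test functions of Weinberger \cite{Wei56}. The use of conformal maps as test
functions, as in Proposition~\ref{prop:inversion}, goes back to
\cite{Sze54,Her70}. Inequality \eqref{eq:gap} is a form of the contraction of
the $\chi^2$-divergence along the heat flow under a Poincar\'e inequality, see
Chen, Chewi, Salim and Wibisono \cite{CCSW22} and Klartag and Ordentlich
\cite{KO24}. We include a short proof because we need an intermediate step.

Section~\ref{sec:gauss} splits the energy into Gaussian pieces and derives
lower bounds for $\mu_s$. Section~\ref{sec:upper} contains two upper bounds for
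arbitrary sets, and Section~\ref{sec:ball} contains finer estimates for the
ball. The main theorems follow in Section~\ref{sec:main}. Some explicit
integrals are collected in Appendix~\ref{sec:app}.

\medskip

\emph{Notation.} The letter $C$ denotes absolute constants, independent of $d$,
$s$ and $\Omega$. We write $\lambda_d=\lambda(B)$. Since
$\mu_s(r\Omega)=r^{-2s}\mu_s(\Omega)$, it suffices to compare sets with
$|\Omega|=|B|$. We often use that $\frac45<\Gamma\le1$ on $[1,2]$ and that
$1\le\gamma_s\le2$.

\section{Energy forms and Gaussian jumps}\label{sec:gauss}

In this section we bound $\mu_s(\Omega)$ from below in terms of
$\lambda(\Omega)$. The constant is independent of the dimension, and it doubles
in the limit of thin sets.

\subsection{Decomposition of the energy}

Let $p_t(h)=(4\pi t)^{-d/2}e^{-|h|^2/4t}$ and $P_tu=p_t*u$. Thus
$P_tu(x)=\E\,u(x+\sqrt{2t}Z)$, where $Z$ is a standard Gaussian vector in
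$\R^d$. Bochner's subordination formula reads
\begin{align*}
\nu(h)=\int_0^\infty p_t(h)\,\eta(\mathrm{d}t),\qquad
\eta(\mathrm{d}t)=\frac{s}{\Gamma(1-s)}\,t^{-1-s}\d t.
\end{align*}
For a scalar or vector-valued function $u$ we define
\begin{align*}
D_tu(x)&=\int_{\R^d}|u(x)-u(y)|^2p_t(x-y)\d y,\\
Gu(x)&=\int_{\R^d}|u(x)-u(y)|^2\nu(x-y)\d y
=\int_0^\infty D_tu(x)\,\eta(\mathrm{d}t),\\
E_t(u)&=\int_\Omega D_tu-\frac12\iint_{\Omega\times\Omega}
|u(x)-u(y)|^2p_t(x-y)\d x\d y.
\end{align*}
By symmetry of the kernel, for $u$ with components in $\VOm$,
\begin{align}\label{eq:split}
\cE_\Omega(u)=\int_\Omega Gu-\frac12\iint_{\Omega\times\Omega}
|u(x)-u(y)|^2\nu(x-y)\d x\d y=\int_0^\infty E_t(u)\,\eta(\mathrm{d}t).
\end{align}
Finally, $q_t(x)=P_t\mathbf 1_\Omega(x)$ is the probability that a Gaussian
jump from $x$ ends in $\Omega$.

\begin{lemma}\label{lem:gauss}
Let $u\in\VOm$ and $t>0$. Set
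\begin{align*}
\phi(t)=\min_{h\in H^1(\Omega)}\int_\Omega\big(|u-h|^2+2t|\nabla h|^2\big).
\end{align*}
Then
\begin{align}\label{eq:two-bounds}
E_t(u)\ge\frac12\phi(t)\qquad\text{and}\qquad
E_t(u)\ge\phi(t)-\int_\Omega q_tu^2.
\end{align}
If $\int_\Omega u=0$, $\int_\Omega u^2=1$ and $0\le\kappa\le\lambda(\Omega)$,
then
\begin{align}\label{eq:gap}
\phi(t)\ge\frac{2\kappa t}{1+2\kappa t}.
\end{align}
\end{lemma}

\begin{proof}
There is a point $x$ with $Gu(x)<\infty$. Hence $u$ is square integrable
against $(1+|y|)^{-d-2s}\d y$, cf.\ \cite[Section 2.3]{FK24}, and $h=P_tu$ is
smooth on $\R^d$. For $x\in\Omega$ put $f=u(x+\sqrt{2t}Z)-u(x)$. Then
\begin{align*}
\E f^2=D_tu(x),\qquad \E f=h(x)-u(x),\qquad
\E[fZ_j]=\sqrt{2t}\,\partial_jh(x).
\end{align*}
The variables $1,Z_1,\dots,Z_d$ are orthonormal, so Bessel's inequality gives
$D_tu\ge|u-h|^2+2t|\nabla h|^2$. Therefore $\int_\Omega D_tu\ge\phi(t)$.

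The term subtracted in the definition of $E_t(u)$ is at most
$\frac12\int_\Omega D_tu$. It also equals
\begin{align*}
\int_\Omega q_tu^2-\iint_{\Omega\times\Omega}u(x)u(y)p_t(x-y)\d x\d y,
\end{align*}
which is at most $\int_\Omega q_tu^2$ because $p_t$ is positive definite. This
proves \eqref{eq:two-bounds}.

For \eqref{eq:gap} we may assume $\int_\Omega h=0$, since subtracting the mean
of $h$ does not increase the functional. With $b=\|h\|_{L^2(\Omega)}$, the
functional is then at least
$(1-b)^2+2\kappa tb^2\ge2\kappa t/(1+2\kappa t)$.
\end{proof}

\subsection{Comparison with the local eigenvalue}

\begin{proposition}\label{prop:lower}
Let $\Omega\subset\R^d$ be bounded and open, and let
$0<\kappa\le\lambda(\Omega)$.
\begin{enumerate}[(i)]
\item We have $\mu_s(\Omega)\ge\frac12\gamma_s\kappa^s$.
\item If $\Omega\subset\{|x_d|<\eps\}$, then
$\mu_s(\Omega)\ge\kappa^s\big(\gamma_s-2(\eps^2\kappa)^{(1-s)/3}\big)$.
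\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be admissible in \eqref{eq:mu} and $a(t)=2\kappa t/(1+2\kappa t)$. By
\eqref{eq:eta}, $\int a\d\eta=\gamma_s\kappa^s$. Thus (i) follows from
\eqref{eq:split} and Lemma~\ref{lem:gauss}.

In case (ii) we have $q_t\le2\eps/\sqrt{4\pi t}\le\eps t^{-1/2}$. Since
$a(t)/2\le\kappa t$, the lemma gives
\begin{align*}
E_t(u)\ge a(t)-\min\{\kappa t,\eps t^{-1/2}\}.
\end{align*}
The two terms in the minimum agree at $T=(\eps/\kappa)^{2/3}$, and
\begin{align*}
\int_0^\infty\min\{\kappa t,\eps t^{-1/2}\}\,\eta(\mathrm{d}t)
=\kappa T^{1-s}\Big(\frac{s}{\Gamma(2-s)}
+\frac{s}{(s+\frac12)\Gamma(1-s)}\Big)\le2\kappa^s(\kappa T)^{1-s}.
\end{align*}
It remains to note that $\kappa T=(\eps^2\kappa)^{1/3}$.
\end{proof}

\section{Upper bounds for arbitrary sets}\label{sec:upper}

We prove two bounds for sets of the same volume as $B$. The first is accurate
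for $s$ close to $1$, and the second for large $d$. Both use vector fields
$U(x)=f(|x|)x/|x|$ with $f>0$ on $(0,\infty)$ and $f$ constant near infinity.
In both cases $U=\nabla\Psi$, where $\Psi\in W^{1,1}_{\mathrm{loc}}(\R^d)$ tends
to infinity at infinity. The function $z\mapsto\int_\Omega\Psi(x-z)\d x$ is
therefore $C^1$ and has a minimum. After translating $\Omega$ we may assume
that the minimum is at $z=0$, so that $\int_\Omega U=0$. Inserting the
components of $U$ into \eqref{eq:mu} and using \eqref{eq:split}, we obtain
\begin{align}\label{eq:test}
\mu_s(\Omega)\int_\Omega|U|^2\le\int_\Omega GU
\end{align}
whenever both integrals are finite.

\subsection{Weinberger's test functions}

The Neumann Laplacian on $B$ has eigenfunctions $g(|x|)x_j/|x|$ with eigenvalue
$\lambda_d$, where $g(0)=0$, $g$ is increasing on $[0,1]$ and $g'(1)=0$. Extend
$g$ by $g(1)$ to $(1,\infty)$ and set $W(x)=g(|x|)x/|x|$. By \cite{Wei56},
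\begin{align*}
|\nabla W|^2=g'(r)^2+(d-1)g(r)^2/r^2
\end{align*}
is a nonincreasing function of $r=|x|$. For $d=1$ these facts are evident,
since $g(r)=\sin(\pi r/2)$ on $[0,1]$.

\begin{lemma}\label{lem:ball}
We have $d+1\le\lambda_d\le d+2$ and $g(1)^2|B|\le3\int_B|W|^2$.
\end{lemma}

\begin{proof}
The Rayleigh quotient of $x_1$ is $d+2$. Testing the equation for $W_j$ with
$x_j$ and summing over $j$ gives
\begin{align*}
d\,|B|\,g(1)=\int_B\operatorname{div}W=\lambda_d\int_Bg(|x|)\,|x|\d x.
\end{align*}
Since $g\le g(1)$, this implies $\lambda_d\ge d+1$. By the Cauchy--Schwarz
inequality it also implies
$g(1)^2|B|\le\frac{\lambda_d^2}{d(d+2)}\int_B|W|^2\le\frac{d+2}{d}\int_B|W|^2$.
\end{proof}

\begin{proposition}\label{prop:weinberger}
Let $d\ge1$ and $|\Omega|=|B|$. Then $\mu_s(\Omega)\le c_s\lambda_d^s$, where
\begin{align*}
c_s=\frac1{\Gamma(2-s)}\Big(4-2s+\frac{3s(1-s)}{2-s}\Big).
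\end{align*}
\end{proposition}

\begin{proof}
Put $\tau=\lambda_dt$ and $I=\int_\Omega|W|^2$. Since $g$ is nondecreasing,
$I\ge\int_B|W|^2$. We claim that
\begin{align}\label{eq:W}
\int_\Omega D_tW\le I\min\{2\tau+3\tau^2,\,4\}.
\end{align}
The field $W$ is $C^{1,1}$. We have $-\Delta W=\lambda_dW$ in $B$ and
$-\Delta W=(d-1)|x|^{-2}W$ outside $B$. Hence $|\Delta W|\le\lambda_dg(1)$ and
$|P_tW-W|\le\tau g(1)$. The Gaussian Poincar\'e inequality now gives
\begin{align*}
D_tW=\big(P_t|W|^2-|P_tW|^2\big)+|P_tW-W|^2
\le2t\,P_t|\nabla W|^2+\tau^2g(1)^2.
\end{align*}
Because $|\nabla W|^2$ is radially nonincreasing, its integral over any
translate of $\Omega$ is at most $\int_B|\nabla W|^2\le\lambda_dI$. Thus
$\int_\Omega P_t|\nabla W|^2\le\lambda_dI$, and Lemma~\ref{lem:ball} gives the
first bound in \eqref{eq:W}.

Next, $W(x)\cdot P_tW(x)\ge0$. Indeed, $W(x)\cdot W(y)$ is odd in $y$ and has
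the sign of $x\cdot y$, while $p_t(x-y)\ge p_t(x+y)$ for $x\cdot y\ge0$.
Consequently $D_tW\le|W|^2+g(1)^2$, and Lemma~\ref{lem:ball} gives the second
bound.

We use the first bound for $\tau\le1$ and the second for $\tau>1$. By
\eqref{eq:test},
\begin{align*}
\mu_s(\Omega)\le\frac{s\,\lambda_d^s}{\Gamma(1-s)}
\Big(\frac2{1-s}+\frac3{2-s}+\frac4s\Big)=c_s\lambda_d^s.
\end{align*}
\end{proof}

\subsection{The inversion as a test function}

Let $U_0(x)=x/|x|^2$. Since $|U_0(x)-U_0(y)|=|x-y|/(|x||y|)$,
Lemma~\ref{lem:riesz} shows that, for $d\ge3$,
\begin{align}\label{eq:GU0}
GU_0(x)=A_{d,s}|x|^{-2s}|U_0(x)|^2,\qquad
A_{d,s}\le\gamma_sd^s\Big(1+\frac Cd\Big).
\end{align}
In high dimensions, very little of $\Omega$ can lie at a distance from the
origin appreciably smaller than $1$. To keep this small part from dominating
$\int_\Omega|U_0|^2$, we stop the decay of $U_0$ at a large radius.

\begin{proposition}\label{prop:inversion}
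Let $d\ge5$ and $|\Omega|=|B|$. Then, for all $s\in(0,1)$,
\begin{align*}
\mu_s(\Omega)\le\gamma_sd^s\Big(1+C\,\frac{\log d}{d}\Big).
\end{align*}
\end{proposition}

\begin{proof}
Let $L=d^{1/s}$ and
\begin{align*}
U(x)=\max\Big\{\frac1{|x|},\frac1L\Big\}\frac x{|x|}=U_0(x)+U_1(x),\qquad
U_1(x)=\Big(\frac1L-\frac1{|x|}\Big)_+\frac x{|x|}.
\end{align*}
The field $U_1$ is bounded by $L^{-1}$ and has Lipschitz constant at most
$L^{-2}$. With $b=d/(2L^2)$ it follows that
\begin{align*}
D_tU_1\le L^{-2}\min\{4,\,2tdL^{-2}\}\le8L^{-2}\frac{bt}{1+bt}.
\end{align*}
By \eqref{eq:eta} and $L^{-2s}=d^{-2}$, we get $GU_1\le8L^{-2}d^{s-2}$. Both
$|U_0|$ and $L^{-1}$ are at most $|U|$. So \eqref{eq:GU0} and Minkowski's
inequality give
\begin{align*}
\sqrt{GU(x)}\le|U(x)|\big(\sqrt{A_{d,s}}\,|x|^{-s}+3d^{s/2-1}\big).
\end{align*}
Together with \eqref{eq:test}, this yields
\begin{align}\label{eq:sqrtmu}
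\sqrt{\mu_s(\Omega)}\le\sqrt{A_{d,s}\,m}+3d^{s/2-1},\qquad
m=\frac{\int_\Omega|U(x)|^2|x|^{-2s}\d x}{\int_\Omega|U(x)|^2\d x}.
\end{align}
Let $R=L^{-3/(d-2)}<1$. We split the numerator of $m$ at $|x|=R$ and use
$\int_\Omega|U|^2\ge|B|L^{-2}$ for the inner part. This gives
\begin{align*}
m\le R^{-2s}+\frac{L^2}{|B|}\int_{|x|<R}|x|^{-2-2s}\d x
=R^{-2s}\Big(1+\frac{d\,L^2R^{d-2}}{d-2-2s}\Big).
\end{align*}
Here $R^{-2s}=d^{6/(d-2)}$ and $L^2R^{d-2}=1/L\le1/d$. Hence
\begin{align*}
m\le d^{6/(d-2)}\Big(1+\frac1{d-4}\Big)\le1+C\,\frac{\log d}d.
\end{align*}
The assertion follows from \eqref{eq:GU0}, \eqref{eq:sqrtmu} and
$\gamma_s\ge1$.
\end{proof}

\section{The eigenvalue of the ball}\label{sec:ball}

Propositions~\ref{prop:lower}(i) and~\ref{prop:inversion} already give
\eqref{eq:SW} with the factor $2+O(d^{-1}\log d)$. To remove the error, we count
the jumps that leave the ball. To show that the ball is not optimal, we count
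those that stay inside.

\subsection{Jumps that leave the ball}

\begin{proposition}\label{prop:ball-lower}
The following bounds hold.
\begin{enumerate}[(i)]
\item For $d\ge2$ and $s\in(0,1)$,
\begin{align*}
\mu_s(B)\ge\tfrac12\gamma_s\lambda_d^s+\tfrac1{30}(1-s)d^s.
\end{align*}
\item For every $M\ge1$ there are $d_1$ and $s_1<1$ such that, for $d\ge d_1$
and $s_1\le s<1$,
\begin{align*}
\mu_s(B)\ge\big(\tfrac12\gamma_s+M(1-s)\big)\lambda_d^s.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be admissible in \eqref{eq:mu} for $\Omega=B$, and let
$a(t)=2\lambda_dt/(1+2\lambda_dt)$. By \eqref{eq:split},
Lemma~\ref{lem:gauss} and \eqref{eq:eta},
\begin{align}\label{eq:gain}
\cE_B(u)\ge\frac12\gamma_s\lambda_d^s
+\int_0^\infty\Big(\frac{a(t)}2-\int_Bq_tu^2\Big)_+\eta(\mathrm{d}t).
\end{align}

(i) From $|B|\le(2\pi e/d)^{d/2}$ we get
$q_t\le|B|(4\pi t)^{-d/2}\le(e/(2td))^{d/2}$. For $t\ge6/d$ we thus have
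$q_t\le\frac14$ and $a(t)\ge\frac{12}{13}$, so the integrand in \eqref{eq:gain}
exceeds $\frac15$. The claim follows from
\begin{align*}
\eta\big((6/d,\infty)\big)=\frac{(d/6)^s}{\Gamma(1-s)}\ge\frac{(1-s)d^s}{6}.
\end{align*}

(ii) Let $\delta=e^{-32M}$ and choose $s_1\in[\frac12,1)$ with
$\delta^{1-s_1}\ge\frac12$. Let $s\ge s_1$ and $d\ge3$. Below, $C_M$ denotes
constants that depend only on $M$. We may assume
$\cE_B(u)\le(1+M)\lambda_d^s$, since otherwise $\cE_B(u)$ already exceeds the
asserted bound.

We first show that $u$ is small on $B'=\{|x|^2<1-\delta\}$. Let $t_0=d^{-2}$.
The definition of $\phi$ implies $\phi(t)\ge(t/t_0)\phi(t_0)$ for $t\le t_0$.
Hence, by \eqref{eq:two-bounds} and \eqref{eq:eta},
\begin{align*}
\cE_B(u)\ge\frac{\phi(t_0)}{2t_0}\int_0^{t_0}t\,\eta(\mathrm{d}t)
\ge\frac14t_0^{-s}\phi(t_0).
\end{align*}
It follows that $\phi(t_0)\le C_Md^{-s}\le C_Md^{-1/2}$. So there is
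$h\in H^1(B)$ with
\begin{align*}
\int_B|u-h|^2+\frac2{d^2}\int_B|\nabla h|^2\le C_Md^{-1/2}.
\end{align*}
In particular $\int_Bh^2\le C_M$. The function $\zeta=(1-|x|^2)/\delta$ is at
least $1$ on $B'$, and $\zeta h\in H^1_0(B)$. Hardy's inequality gives
\begin{align*}
\int_{B'}h^2\le\int_B\frac{(\zeta h)^2}{|x|^2}
\le\frac4{(d-2)^2\delta^2}\int_B\big(2|\nabla h|^2+8h^2\big)\le C_Md^{-1/2}.
\end{align*}
Therefore $\int_{B'}u^2\le C_Md^{-1/2}$.

Next let $x\in B\setminus B'$ and $td\ge\delta$. The random variable
$|x+\sqrt{2t}Z|^2$ has mean $|x|^2+2td\ge1+td$ and variance
$8t|x|^2+8t^2d$. By Chebyshev's inequality,
\begin{align*}
q_t(x)\le\frac{8t+8t^2d}{(td)^2}\le\frac{16}{\delta d}.
\end{align*}
On $B'$ we use $q_t\le1$. Altogether, $\int_Bq_tu^2\le C_Md^{-1/2}$ for
$td\ge\delta$. This is at most $\delta/12$ if $d\ge d_1(M)$.

For $\delta\le td\le1$ we have $a(t)/2\ge td/3$, so the integrand in
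\eqref{eq:gain} is at least $td/4$. The integral in \eqref{eq:gain} is
therefore at least
\begin{align*}
\frac{s\,d^s}{4\Gamma(1-s)}\int_\delta^1\tau^{-s}\d\tau
\ge\frac{(1-s)d^s}{8}\,\delta^{1-s}\log\frac1\delta
\ge2M(1-s)d^s\ge M(1-s)\lambda_d^s.
\end{align*}
\end{proof}

\subsection{Jumps that stay in the ball}

\begin{proposition}\label{prop:ball-upper}
For $d\ge3$ and $s\in(0,1)$,
\begin{align*}
\mu_s(B)\le\gamma_sd^s\Big(1-\frac{s}{6-4s}\,d^{s-1}+\frac Cd\Big).
\end{align*}
\end{proposition}

\begin{proof}
Let $U(x)=x$ in $B$ and $U(x)=x/|x|^2$ outside $B$. For $|x|<1\le|y|$,
\begin{align*}
|U(x)-U(y)|^2=\frac{|x-y|^2-(1-|x|^2)(|y|^2-1)}{|y|^2}
\le\frac{|x-y|^2}{|y|^2}.
\end{align*}
The resulting inequality is also true for $x,y\in B$. By
Lemma~\ref{lem:riesz}, $GU(x)\le A_{d,s}|x|^{-2s}$ in $B$. We have
$\int_BU=0$ and $\int_B|U|^2=\frac d{d+2}|B|$. Hence \eqref{eq:split} gives
\begin{align}\label{eq:ballJ}
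\mu_s(B)\le\frac{d+2}{d-2s}A_{d,s}-\frac J2,\qquad
J=\int_{\R^d}|h|^2\nu(h)\frac{|B\cap(B+h)|}{|B|}\d h.
\end{align}
Let $\omega_d=|B|$. Then
$|B\setminus(B+h)|\le\omega_{d-1}|h|\le\sqrt d\,\omega_d|h|$. In polar
coordinates we obtain
\begin{align*}
\frac J2\ge\frac{d\,\omega_d\,C_{d,s}}2\int_0^{1/\sqrt d}r^{1-2s}
\big(1-\sqrt d\,r\big)\d r
=\frac{s}{6-4s}\cdot
\frac{4^s\,\Gamma(\frac d2+s)}{\Gamma(2-s)\,\Gamma(\frac d2)}\,d^{s-1}.
\end{align*}
By \eqref{eq:stirling}, the middle factor is at least
$\gamma_sd^s(1-C/d)$. We insert this and the bound for $A_{d,s}$ from
\eqref{eq:GU0} into \eqref{eq:ballJ}.
\end{proof}

\section{The isoperimetric inequality and its optimality}\label{sec:main}

We now combine the estimates of the previous sections.

\subsection{Arbitrary open sets}

\begin{theorem}[\textbf{Nonlocal Szeg\H{o}--Weinberger inequality}]
\label{thm:SW}
There is an absolute constant $d_0$ with the following property. Let
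$s\in(0,1)$, let $\Omega\subset\R^d$ be a nonempty bounded open set, and let
$\Omega^*$ be a ball of the same volume.
\begin{enumerate}[(i)]
\item If $d\ge d_0$, then $\mu_s(\Omega)<2\mu_s(\Omega^*)$.
\item For every $d\ge1$ we have
$\mu_s(\Omega)\le(2c_s/\gamma_s)\,\mu_s(\Omega^*)$. The factor $2c_s/\gamma_s$
is less than $10$ and tends to $2$ as $s\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\Omega^*=B$. The inequality in (ii) follows from
Propositions~\ref{prop:lower}(i) and~\ref{prop:weinberger}. Moreover,
$c_s\le4/\Gamma(2-s)<5$ and $\gamma_s\ge1$. Both $c_s$ and $\gamma_s$ are
smooth functions of $s\in[0,1]$, and both equal $2$ at $s=1$. This proves (ii).
It also shows that there is an absolute constant $M\ge1$ with
\begin{align*}
c_s\le\gamma_s+M(1-s)\qquad(0<s<1).
\end{align*}

Let $d_1$ and $s_1$ be given by Proposition~\ref{prop:ball-lower}(ii) for this
$M$. If $s\ge s_1$ and $d\ge d_1$, then
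\begin{align*}
\mu_s(\Omega)\le c_s\lambda_d^s<\big(\gamma_s+2M(1-s)\big)\lambda_d^s
\le2\mu_s(B).
\end{align*}
If $s<s_1$ and $d\ge5$, then Propositions~\ref{prop:inversion}
and~\ref{prop:ball-lower}(i), together with $\lambda_d\ge d$, give
\begin{align*}
2\mu_s(B)-\mu_s(\Omega)\ge d^s\Big(\frac{1-s_1}{15}-C\,\frac{\log d}d\Big).
\end{align*}
The right-hand side is positive once $d$ exceeds an absolute constant. This
proves (i).
\end{proof}

\subsection{Convex sets}

For $d\ge2$ and $s\in(0,1)$ we consider the ellipsoid
\begin{align*}
K_{d,s}=\Big\{(x',x_d)\in\R^{d-1}\times\R:\
\frac{|x'|^2}{R^2}+\frac{x_d^2}{\eps^2}<1\Big\},\qquad
\eps=d^{-\frac2{1-s}},\quad R=\eps^{-\frac1{d-1}}.
\end{align*}
It has the same volume as $B$.

\begin{theorem}[\textbf{Flat ellipsoids}]\label{thm:convex}
For $d\ge5$ and $s\in(0,1)$,
\begin{align}\label{eq:sandwich}
1-\frac{11\log d}{(1-s)d}\le\frac{\mu_s(K_{d,s})}{\gamma_sd^s}
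\le\sup_{|\Omega|=|B|}\frac{\mu_s(\Omega)}{\gamma_sd^s}
\le1+C\,\frac{\log d}d.
\end{align}
Moreover, the following statements hold.
\begin{enumerate}[(i)]
\item For every $s\in(0,1)$ there is $d(s)$ such that
\begin{align*}
\mu_s(K_{d,s})\ge\Big(1+\frac s7\,d^{s-1}\Big)\mu_s(B)>\mu_s(B)
\qquad\text{for all }d\ge d(s).
\end{align*}
\item If $s=1-d^{-1/2}$, then $\mu_s(K_{d,s})/\mu_s(B)\to2$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $K_{d,s}$ is the image of $B$ under a linear map of norm $R\ge1$. A
change of variables in the Poincar\'e inequality of $B$ shows that
$\lambda(K_{d,s})\ge\lambda_d/R^2$. We may thus apply
Proposition~\ref{prop:lower}(ii) with $\kappa=d/R^2$. Since
$\eps^2\kappa\le\eps^2d\le d^{-3/(1-s)}$ and $\gamma_s\ge1$, we obtain
\begin{align*}
\frac{\mu_s(K_{d,s})}{\gamma_sd^s}\ge R^{-2s}\Big(1-\frac2d\Big)
=\exp\Big(-\frac{4s\log d}{(1-s)(d-1)}\Big)\Big(1-\frac2d\Big)
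\ge1-\frac{11\log d}{(1-s)d}.
\end{align*}
The last inequality in \eqref{eq:sandwich} is
Proposition~\ref{prop:inversion}.

By Proposition~\ref{prop:ball-upper}, we conclude that
\begin{align}\label{eq:ratio}
\frac{\mu_s(K_{d,s})}{\mu_s(B)}\ge
\Big(1-\frac{11\log d}{(1-s)d}\Big)
\Big(1-\frac s{6-4s}\,d^{s-1}+\frac Cd\Big)^{-1}.
\end{align}
For fixed $s$ we have $d^{-1}\log d=o(d^{s-1})$. The right-hand side of
\eqref{eq:ratio} is then $1+(\frac s{6-4s}+o(1))d^{s-1}$, which proves (i).

For $s=1-d^{-1/2}$ we have $d^{s-1}\to1$ and $\frac s{6-4s}\to\frac12$, while
the first factor in \eqref{eq:ratio} tends to $1$. So the right-hand side tends
to $2$. Together with Theorem~\ref{thm:SW}(i), this proves (ii).
\end{proof}

\begin{remark}
The right-hand side of \eqref{eq:ratio} also tends to $2$ if $s\to1$ and
$d=\lceil(1-s)^{-2}\rceil$. By Theorem~\ref{thm:SW}(ii), it follows that
\begin{align*}
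\lim_{s\to1}\ \sup_{d\ge1}\ \sup_{\Omega\subset\R^d}\
\frac{\mu_s(\Omega)}{\mu_s(\Omega^*)}=2,
\end{align*}
whether $\Omega$ ranges over bounded open sets, convex sets or ellipsoids. The
corresponding supremum for the Laplace operator equals $1$.
\end{remark}

\appendix
\section{}\label{sec:app}

We record the formulas for constants used above.

\subsection{Integrals of the measure $\eta$}

For $b,T>0$,
\begin{align}\label{eq:eta}
\begin{gathered}
\int_0^\infty\frac{bt}{1+bt}\,\eta(\mathrm{d}t)=\Gamma(1+s)\,b^s,\\
\int_0^Tt\,\eta(\mathrm{d}t)=\frac{s\,T^{1-s}}{\Gamma(2-s)},\qquad
\eta\big((T,\infty)\big)=\frac{T^{-s}}{\Gamma(1-s)}.
\end{gathered}
\end{align}
The first identity follows from
$\int_0^\infty x^{-s}(1+x)^{-1}\d x=\Gamma(s)\Gamma(1-s)$. The other two are
immediate. The function $s\mapsto\log\gamma_s$ is convex, and its derivative at
$0$ is $\log2+\Gamma'(1)>0$. Hence $\gamma_s$ increases from $1$ to $2$ on
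$[0,1]$.

\subsection{A Riesz potential}

Stirling's formula gives, uniformly for $|\alpha|\le1$ and $d\ge3$,
\begin{align}\label{eq:stirling}
\frac{\Gamma(\frac d2+\alpha)}{\Gamma(\frac d2)}
=\Big(\frac d2\Big)^\alpha e^{O(1/d)}.
\end{align}

\begin{lemma}\label{lem:riesz}
Let $d\ge3$, $s\in(0,1)$ and $x\ne0$. Then
\begin{align*}
\int_{\R^d}\frac{|x-y|^2}{|y|^2}\,\nu(x-y)\d y=A_{d,s}|x|^{-2s},\qquad
A_{d,s}=4^s\,\Gamma(1+s)\Big(\frac d2-1+s\Big)
\frac{\Gamma(\frac d2-1)}{\Gamma(\frac d2-s)}.
\end{align*}
In particular, $A_{d,s}\le\gamma_sd^s(1+C/d)$.
\end{lemma}

\begin{proof}
For $\alpha,\beta>0$ with $\alpha+\beta<d$, the composition formula of M.~Riesz
\cite[Chapter~I, \S1]{Lan72} states that
\begin{align*}
\int_{\R^d}|x-y|^{\alpha-d}|y|^{\beta-d}\d y
=\pi^{d/2}\,\frac{\Gamma(\frac\alpha2)\Gamma(\frac\beta2)
\Gamma(\frac{d-\alpha-\beta}2)}
{\Gamma(\frac{d-\alpha}2)\Gamma(\frac{d-\beta}2)
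\Gamma(\frac{\alpha+\beta}2)}\,|x|^{\alpha+\beta-d}.
\end{align*}
We take $\alpha=2-2s$ and $\beta=d-2$ and multiply by $C_{d,s}$. The bound on
$A_{d,s}$ follows from \eqref{eq:stirling}.
\end{proof}

\begin{thebibliography}{CCSW22}

\bibitem[BP26a]{BP26a}
V.~Bobkov and E.~Parini.
Symmetry of fractional Neumann eigenfunctions in the ball.
arXiv:2603.10550, 2026.

\bibitem[BP26b]{BP26b}
V.~Bobkov and E.~Parini.
Non-validity of the Szeg\H{o}--Weinberger inequality for the fractional
Laplacian. arXiv:2612.03641, 2026.

\bibitem[CCSW22]{CCSW22}
Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono.
Improved analysis for a proximal algorithm for sampling.
arXiv:2202.06386, 2022.

\bibitem[DROV17]{DROV17}
S.~Dipierro, X.~Ros-Oton, and E.~Valdinoci.
Nonlocal problems with Neumann boundary conditions.
\emph{Rev. Mat. Iberoam.}, 33:377--416, 2017.

\bibitem[FK24]{FK24}
G.~Foghem and M.~Kassmann.
A general framework for nonlocal Neumann problems.
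\emph{Commun. Math. Sci.}, 22(1), 2024. arXiv:2204.06793.

\bibitem[Her70]{Her70}
J.~Hersch.
Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques
homog\`enes. \emph{C. R. Acad. Sci. Paris S\'er. A}, 270:1645--1648, 1970.

\bibitem[KO24]{KO24}
B.~Klartag and O.~Ordentlich.
The strong data processing inequality under the heat flow.
arXiv:2406.03427, 2024.

\bibitem[Lan72]{Lan72}
N.~S. Landkof.
\emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem[Sze54]{Sze54}
G.~Szeg\H{o}.
Inequalities for certain eigenvalues of a membrane of given area.
\emph{J. Rational Mech. Anal.}, 3:343--356, 1954.

\bibitem[Wei56]{Wei56}
H.~F. Weinberger.
An isoperimetric inequality for the $N$-dimensional free membrane problem.
\emph{J. Rational Mech. Anal.}, 5:633--636, 1956.

\end{thebibliography}

\end{document}
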